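\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\CD}{\mathsf{CD}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dis}{\mathsf{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PX}{\mathscr{P}}
\newcommand{\Sin}{\mathcal{S}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dint}{\mathsf{d}_{\mathsf{iKRW}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\title{A short proof of the stability of the CD condition\\ for negative dimension parameter}
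\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magnabosco, Rigoni and Sosa proved that the $\CD(K,N)$-condition with $N<0$ passes to limits of
uniformly convex metric measure spaces whose reference measures need not be locally finite. We give a
short, self-contained proof of their theorem, under the same hypotheses, for both the
$\dint$-convergence and the extrinsic convergence. The marginals are approximated only once. Recording
their densities as extra coordinates turns the right-hand side of the $\CD$-inequality into the
integral of a continuous function, and a single application of H\"older's inequality gives the
compactness and the semicontinuity needed on the left-hand side.
\end{abstract}

\tableofcontents

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Sturm \cite{SturmI,SturmII} and Lott--Villani \cite{LV}
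expresses a lower Ricci bound on a metric measure space $(\X,\dis,\m)$ as a convexity inequality for an
entropy along Wasserstein geodesics. In the classical range $N\in[1,\infty]$, the parameter $N$ bounds
the dimension from above. Much of the usefulness of the condition comes from the fact that it passes to
limits of spaces.

Negative values of $N$ are meaningful as well. In Euclidean space they correspond to the heavy-tailed
convex measures of Borell \cite{Borell}, and on weighted manifolds they were studied by Ohta--Takatsu
\cite{OT} and Milman \cite{Milman}, among others. Ohta \cite{Ohta} formulated the $\CD(K,N)$-condition
with $N<0$ for metric measure spaces. Magnabosco, Rigoni and Sosa \cite{MRS} then observed that in this
range the reference measure can have infinite mass near a null set of \emph{singular points}: for
example, $(\R,|\cdot|,|x|^{N-1}\mathcal L^1)$ is a $\CD(0,N)$ space. This makes stability delicate,
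because the entropy is no longer lower semicontinuous. In the example, the normalized restrictions of
$\m$ to $[\eps,2\eps]$ have entropy tending to $0$, while their limit $\delta_0$ has infinite entropy.

Two stability results are available for $N<0$.
\begin{itemize}
\item The main theorem of \cite{MRS} allows singular points. It concerns a distance $\dint$ modelled
on the pointed measured Gromov convergence of Gigli, Mondino and Savar\'e \cite{GMS}. It assumes that
the geodesics of the approximating spaces put uniformly little mass near the singular points
(\emph{$\omega$-uniform convexity}), and that the diameters are suitably bounded when $K<0$.
\item Oshima \cite{Oshima} proved stability in the weaker concentration topology for probability
reference measures, which have no singular points. He also showed that some diameter bound is
necessary when $K<0$.
\end{itemize}

The purpose of this note is to give a short proof of the first result (Theorems \ref{th:stab} and
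\ref{th:ext}). To our knowledge, the only earlier proof in this generality is the original one. It
first treats marginals with bounded support away from the singular points. Following
\cite{SturmII}, it moves marginals and plans between the spaces by disintegrating couplings of the
reference measures, and then corrects the resulting plans, which are not optimal and have the wrong
marginals. The entropy is handled through a Legendre representation and a double limit of truncated
midpoints. General marginals require a second approximation, which has to go back through the first.

The proof below takes one limit of plans and geodesics, for arbitrary marginals of finite entropy and
for all dimension parameters at once. It rests on two observations.
\begin{itemize}
\item Suppose that the marginals are approximated so that the \emph{graphs} of their densities converge
(Lemma \ref{le:approx}). Then the right-hand side of the $\CD$-inequality is the integral of a fixed
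continuous function against a weakly convergent sequence of measures. No plan has to be moved or
corrected.
\item For $N<0$ the entropy is a power of an $L^q$ norm with $q>1$. H\"older's inequality away from the
singular points therefore gives tightness, absolute continuity of the limit and lower semicontinuity
together (Lemma \ref{le:holder}).
\end{itemize}

Several ingredients have a history. Approximation by continuous densities is the method of
Lott--Villani \cite{LV}; see also \cite[Chapter 29]{Villani}. Comparing functions on varying measure
spaces through their graphs is the idea behind Young measures, and appears in
\cite{Hutchinson}, \cite[Section 5.4]{AGS} and \cite{GTS}. Entropy bounds are used to obtain tightness
in \cite{GMS} and \cite{MRS}. The gluing in Proposition \ref{pr:real} is the standard one, as in
\cite{GMS}, and the restriction argument of Lemma \ref{le:restr} is that of
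\cite[Proposition 3.17]{MRS}. We prove all these steps here. From \cite{MRS} we take only the
definitions, and the only results used without proof are the general facts listed in Section
\ref{sec:background}.

\section{Metric spaces with quasi-Radon reference measures}

\subsection{Background on measures and optimal transport}\label{sec:background}

Let $(Z,\dis)$ be a Polish space, that is, a complete and separable metric space. We write $\PX(Z)$ for
the Borel probability measures on $Z$, $\PX_2(Z)$ for those with finite second moment, and $\wto$ for
weak convergence of finite measures, in duality with $C_b(Z)$. Let $\mathsf c$ be a continuous, concave,
non-constant function on $[0,\infty)$ with $\mathsf c(0)=0$ and a finite limit at infinity. Then
$W_{\mathsf c}(\mu,\nu)$ and $W_2^2(\mu,\nu)$ denote the minima of $\int \mathsf c(\dis)\de\pi$ and
$\int\dis^2\de\pi$ over the couplings $\pi$ of $\mu$ and $\nu$. Optimal plans always refer to $W_2$.
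A curve $(\mu_t)_{t\in[0,1]}$ in $\PX_2(Z)$ is a \emph{geodesic} if
$W_2(\mu_s,\mu_t)\le|t-s|\,W_2(\mu_0,\mu_1)$ for all $s,t$; equality then follows from the triangle
inequality.

Besides the theorems of Prokhorov and Arzel\`a--Ascoli, we use the following facts. For (F1)--(F3) see
\cite[Chapters 5 and 7]{AGS} and \cite[Chapters 4 and 6]{Villani}.
\begin{itemize}
\item[(F1)] Weak convergence in $\PX(Z)$ is metrized by $W_{\mathsf c}$, and it can be tested on a fixed
countable family of bounded Lipschitz functions. If $\nu_n\wto\nu$, then
$\int\psi\de\nu\le\liminf_n\int\psi\de\nu_n$ for all continuous $\psi\ge0$. Applying this to
$Cw\pm\psi$, for continuous functions $\psi$ and $w\ge 0$, gives
\begin{equation}\label{eq:dom}
\nu_n\wto\nu,\quad \int w\de\nu_n\to\int w\de\nu<\infty,\quad|\psi|\le Cw
\quad\Longrightarrow\quad\int\psi\de\nu_n\to\int\psi\de\nu .
\end{equation}
\item[(F2)] Given a $\sigma$-finite Borel measure, every Borel function $\varphi\ge0$ is the almost
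everywhere limit of a sequence of nonnegative functions in $C_b(Z)$. These can be taken at most $1$ if
$\varphi\le1$.
\item[(F3)] $W_2$ is weakly lower semicontinuous. Convergence in $(\PX_2(Z),W_2)$ is equivalent to weak
convergence together with convergence of the second moments. A normalized restriction of an optimal plan
is optimal.
\item[(F4)] (Lisini \cite{Lisini}.) For every geodesic $(\mu_t)$ in $\PX_2(Z)$ there is a probability
measure $\eta$ on $C([0,1];Z)$ with $(e_t)_\sharp\eta=\mu_t$ for all $t$ and
$\iint_0^1|\dot\gamma_t|^2\de t\de\eta=W_2^2(\mu_0,\mu_1)$, where $e_t(\gamma)=\gamma_t$. Hence $\eta$
is concentrated on constant speed geodesics and $(e_0,e_1)_\sharp\eta$ is optimal.
\end{itemize}

\subsection{Pointed metric measure spaces and their convergence}

A Borel measure $\m$ on a Polish space $(\X,\dis)$ is \emph{quasi-Radon} if every set of positive measure
meets some open set of finite measure in positive measure; the completion of $\m$ will play no role. The
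\emph{singular set} $\Sin$ consists of the points having no neighborhood of finite measure. It is closed,
and it is null because it meets no open set of finite measure. Its complement is a countable union of
open sets of finite measure, so $\m$ is $\sigma$-finite.

Fix a Lipschitz function $f_{\mathsf{cut}}\colon[0,\infty]\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty]$. For a pointed space $\XX=(\X,\dis,\m,p)$ and $k\in\N$, the \emph{$k$-th cut} is the
measure $\m^k:=f^k\m$, where
\begin{equation}\label{eq:fk}
f^k(x):=f_{\mathsf{cut}}\big(2^{-k}\dis(x,p)\big)\Big(1-f_{\mathsf{cut}}\big(2^k\dis(x,\Sin)\big)\Big)
\end{equation}
and $\dis(x,\emptyset):=\infty$. The \emph{$k$-th regular set} is
\[
\Reg^k:=\big\{x\in\X:\ \dis(x,p)<2^{k+1},\ \dis(x,\Sin)\ge2^{-(k+1)}\big\}.
\]
One reads off from these formulas that
\begin{equation}\label{eq:cuts}
f^k\le\mathbf 1_{\Reg^k}\le f^{k+2},\qquad f^kf^j=f^k\ \text{ for }j>k,\qquad
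\overline{\Reg^k}\subset\Reg^{k+1},\qquad f^k\to1\ \text{ on }\X\setminus\Sin .
\end{equation}
From now on $\bar k\in\N$ is fixed, and we consider spaces whose cuts $\m^k$ have finite positive mass
for all $k\ge\bar k$, as the next definition requires. We write $\bar\m^k:=\m^k/\m^k(\X)$. The objects
attached to a space $\XX_n$ are denoted by $\Sin_n,f_n^k,\m_n^k,\Reg_n^k$. (The spaces of \cite{MRS} also
carry a distinguished closed set. In the stability theorem this is the singular set, so we omit it from
the notation.)

\begin{dfn}[Intrinsic and extrinsic convergence]\label{def:conv}
For $k\ge\bar k$ let
\[
\Delta_k(\XX_1,\XX_2):=\Big|\log\frac{\m_1^k(\X_1)}{\m_2^k(\X_2)}\Big|
+\inf\Big\{\dis(p_1,p_2)+\dis_H(\Sin_1,\Sin_2)+W_{\mathsf c}(\bar\m_1^k,\bar\m_2^k)\Big\},
\]
where the infimum runs over the isometric embeddings of $\X_1$ and $\X_2$ into a common Polish space.
The Hausdorff distance $\dis_H$ is $0$ if both sets are empty and $\infty$ if exactly one is. Set
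$\dint:=\sum_{k\ge\bar k}2^{-k}\min\{1,\Delta_k\}$.

We say that $\XX_n$ converges \emph{extrinsically} to $\XX_\infty$ if all the $\X_n$,
$n\in\N\cup\{\infty\}$, can be embedded isometrically in one Polish space $(Z,\dis)$ so that
\begin{equation}\label{eq:ext}
p_n\to p_\infty\qquad\text{and}\qquad\m_n^k\wto\m_\infty^k\quad\text{for every }k\ge\bar k .
\end{equation}
\end{dfn}

By (F1), the last condition says that $\m_n^k(Z)\to\m_\infty^k(Z)$ and
$W_{\mathsf c}(\bar\m_n^k,\bar\m_\infty^k)\to0$, which is how it is stated in \cite{MRS}. The two notions
are compared in \cite[Proposition 2.19]{MRS}. We need only a subsequence, and for this one gluing is
enough.

\begin{prop}\label{pr:real}
If $\dint(\XX_n,\XX_\infty)\to0$, then a subsequence converges extrinsically to $\XX_\infty$.
\end{prop}

\begin{proof}
For $j>\bar k$ put $a_j:=\m_\infty^j(\X_\infty)$ and $\eps_j:=1/(j(1+a_j))$. Choose an increasing
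sequence $n_j$, and Polish spaces $(Z_j,\dis_j)$ containing $\X_{n_j}$ and $\X_\infty$, in which the sum
of the four terms in $\Delta_j(\XX_{n_j},\XX_\infty)$ is less than $\eps_j$. Glue the $Z_j$ along
$\X_\infty$, by setting
\[
\dis(x,y):=\inf_{z\in\X_\infty}\big(\dis_i(x,z)+\dis_j(z,y)\big)\qquad(x\in Z_i,\ y\in Z_j,\ i\ne j).
\]
Identifying points at distance zero and completing, we obtain a Polish space $Z$ that contains every
$Z_j$ isometrically. In it $p_{n_j}\to p_\infty$.

Fix $k\ge\bar k$ and a bounded Lipschitz function $\varphi$ on $Z$. Let $n=n_j$ with $j>k$, and let $C$
denote constants independent of $j$. Formula \eqref{eq:fk} defines $f_n^k$ and $f_\infty^k$ on all of
$Z$, and $|f_n^k-f_\infty^k|\le C\eps_j$. The function $\psi:=\varphi f_\infty^k$ is bounded and
Lipschitz, so $|\psi(x)-\psi(y)|\le C\mathsf c(\dis(x,y))$, and therefore
$|\int\psi\de(\bar\m_n^j-\bar\m_\infty^j)|\le C\eps_j$. Moreover $|\m_n^j(Z)-a_j|\le2a_j\eps_j$. By
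\eqref{eq:cuts} we have $\m_n^k=f_n^k\m_n^j$ and $\m_\infty^k=f_\infty^k\m_\infty^j$, whence
\[
\Big|\int\varphi\de(\m_n^k-\m_\infty^k)\Big|
\le\int|\varphi|\,|f_n^k-f_\infty^k|\de\m_n^j+\Big|\int\psi\de(\m_n^j-\m_\infty^j)\Big|
\le Ca_j\eps_j\le\frac Cj .\qedhere
\]
\end{proof}

\section{The $\CD$-condition in negative dimension}

\subsection{Definitions}

For $N<0$, the \emph{R\'enyi entropy} of $\mu\in\PX(\X)$ is
\[
S_{N,\m}(\mu):=\int\rho^{1-1/N}\de\m=\int\rho^{-1/N}\de\mu\qquad\text{if }\mu=\rho\m,
\]
and $S_{N,\m}(\mu):=\infty$ if $\mu\not\ll\m$. Densities are always taken Borel and finite. Given
$K\in\R$, put $a:=\sqrt{|K|/(1-N)}$, and let $\mathfrak s:=\sinh$ if $K>0$ and $\mathfrak s:=\sin$ if
$K<0$. The \emph{distortion coefficients} are
\[
\tau_{K,N}^{(t)}(\theta):=
\begin{cases}
\infty&\text{if $K<0$ and $a\theta\ge\pi$},\\
t&\text{if $K\theta=0$},\\
t\Big(\dfrac{\mathfrak s(ta\theta)}{t\,\mathfrak s(a\theta)}\Big)^{1-1/N}&\text{otherwise},
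\end{cases}
\]
where the last expression is read as $0$ at $t=0$. Set $D:=\infty$ if $K\ge0$, and let
$D<\pi/\sqrt{|K|}$ if $K<0$. All we need to know about the coefficients is that, for every $N<0$ and
$t\in[0,1]$,
\begin{equation}\label{eq:tau}
\theta\mapsto\tau_{K,N}^{(t)}(\theta\wedge D)\quad\text{is nonnegative, continuous and bounded on }[0,\infty).
\end{equation}
Indeed, $\tau_{K,N}^{(t)}\le t$ if $K\ge0$, and $aD<\pi$ if $K<0$. For a coupling $\pi$ of
$\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$, let
\[
T_{K,N}^{(t)}(\pi|\m):=\int\Big[\tau_{K,N}^{(1-t)}(\dis(x,y))\,\rho_0(x)^{-1/N}
+\tau_{K,N}^{(t)}(\dis(x,y))\,\rho_1(y)^{-1/N}\Big]\de\pi(x,y).
\]

\begin{dfn}[$\CD$-condition]\label{def:CD}
Let $K\in\R$ and $N<0$. The space $(\X,\dis,\m)$ is a \emph{$\CD(K,N)$ space} if any two absolutely
continuous measures $\mu_0,\mu_1\in\PX_2(\X)$ admit an optimal plan $\pi$ and a geodesic $(\mu_t)$
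joining them such that
\begin{equation}\label{eq:CD}
S_{N',\m}(\mu_t)\le T_{K,N'}^{(t)}(\pi|\m)
\end{equation}
for all $t\in[0,1]$ and all $N'\in[N,0)$ for which $S_{N',\m}(\mu_0)$ and $S_{N',\m}(\mu_1)$ are finite.
\end{dfn}

\subsection{The regularity assumption}

\begin{dfn}[$\omega$-uniform convexity]
Let $\omega\colon\N\times\N\times\R^+\to[0,1]$ satisfy $\lim_{h\to\infty}\omega(k,h,M)=0$ for all $k$ and
$M$. The space $\XX$ is \emph{$\omega$-uniformly convex} if
\[
\mu_t(\X\setminus\Reg^h)\le\omega(k,h,M)\qquad\text{for all }t\in[0,1],\ h\in\N,
\]
whenever $(\mu_t)$ is a geodesic whose endpoints are supported in $\Reg^k$ and satisfy
$S_{N,\m}(\mu_i)\le M$.
\end{dfn}

The estimate survives if a small part of the endpoints lies outside $\Reg^k$.

\begin{lemma}\label{le:restr}
Let $\XX$ be $\omega$-uniformly convex, and let $(\mu_t)$ be a geodesic with $S_{N,\m}(\mu_i)\le M$ for
$i=0,1$. If $\mu_0(\X\setminus\Reg^k)+\mu_1(\X\setminus\Reg^k)\le\eps\le\frac12$, then
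\[
\mu_t(\X\setminus\Reg^h)\le\eps+\omega\big(k+1,h,2^{1-1/N}M\big)\qquad\text{for all }t\in[0,1],\ h\in\N.
\]
\end{lemma}

\begin{proof}
Take $\eta$ as in (F4) and let $G:=\{\gamma:\gamma_0,\gamma_1\in\Reg^k\}$, so that
$\eta(G)\ge1-\eps\ge\frac12$. By (F3), $\tilde\mu_t:=(e_t)_\sharp(\eta|_G)/\eta(G)$ is a geodesic. Its
endpoints are supported in $\overline{\Reg^k}\subset\Reg^{k+1}$, and their entropies are at most
$2^{1-1/N}M$ because $\tilde\mu_i\le2\mu_i$. Now apply the definition to $(\tilde\mu_t)$ and use
$\mu_t(A)\le\tilde\mu_t(A)+\eps$ with $A=\X\setminus\Reg^h$.
\end{proof}

\section{Stability of the $\CD$-condition}

We can now state the two results of \cite[Theorems 4.1 and 4.2]{MRS}.

\begin{thm}[Stability]\label{th:stab}
Let $K\in\R$ and $N<0$, and let $\dint(\XX_n,\XX_\infty)\to0$. Suppose that
\begin{itemize}
\item[(i)] every $\XX_n$, $n\in\N$, is a $\CD(K,N)$ space;
\item[(ii)] every $\XX_n$, $n\in\N$, is $\omega$-uniformly convex, with the same function $\omega$;
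\item[(iii)] if $K<0$, then $D:=\sup_{n\in\N\cup\{\infty\}}\diam\X_n<\pi/\sqrt{|K|}$.
\end{itemize}
Then $\XX_\infty$ is a $\CD(K,N)$ space.
\end{thm}

\begin{thm}[Extrinsic stability]\label{th:ext}
The same conclusion holds if \emph{(i)--(iii)} are satisfied and $\XX_n$ converges extrinsically to
$\XX_\infty$.
\end{thm}

The hypotheses pass to subsequences, so Theorem \ref{th:stab} follows from Theorem \ref{th:ext} and
Proposition \ref{pr:real}. For the rest of the paper we therefore regard the $\X_n$ as closed subsets of
a Polish space $(Z,\dis)$ in which \eqref{eq:ext} holds. Subsequences are not relabeled. We call a
sequence of measures $\nu_n\in\PX(\X_n)$ \emph{confined} if
\[
\lim_{h\to\infty}\limsup_{n\to\infty}\nu_n(\X_n\setminus\Reg_n^h)=0 .
\]
The plan is to approximate two given marginals by confined sequences and to join these by the geodesics
that (i) provides. By (ii) the intermediate measures are confined too, and on confined sequences the
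entropy is lower semicontinuous.

\subsection{Auxiliary results}

The two lemmas of this section use only \eqref{eq:ext}. The first one approximates a measure together
with its density.

\begin{lemma}\label{le:approx}
Let $\mu=\rho\m_\infty\in\PX_2(\X_\infty)$ and $J:=\{r\ge0:\int\rho^r\de\mu<\infty\}$. Along a
subsequence, there are a confined sequence $\mu_n=\rho_n\m_n\in\PX_2(\X_n)$ and nonnegative functions
$u_n\in C_b(Z)$ with $\rho_n\le u_n$ such that
\begin{equation}\label{eq:graph}
\int\Phi(x,u_n(x))\de\mu_n(x)\to\int\Phi(x,\rho(x))\de\mu(x)
\end{equation}
for every continuous $\Phi\colon Z\times[0,\infty)\to\R$ satisfying
$|\Phi(x,s)|\le C(1+\dis^2(x,p_\infty)+s^r)$ for some $C$ and some $r\in J$.
\end{lemma}

\begin{proof}
By (F2), choose nonnegative $g_l\in C_b(Z)$ with $g_l\to\rho$ $\m_\infty$-almost everywhere, and put
$g_{k,l}:=g_l\wedge k$. For $\Phi$ as in the statement and $h\ge\bar k$,
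\begin{align}
\lim_{k\to\infty}\lim_{l\to\infty}\lim_{n\to\infty}\int\Phi(x,g_{k,l})\,g_{k,l}\de\m_n^k
&=\int\Phi(x,\rho)\de\mu,\label{eq:lim1}\\
\lim_{k\to\infty}\lim_{l\to\infty}\lim_{n\to\infty}\int g_{k,l}\de\m_n^h
&=\int f_\infty^h\de\mu.\label{eq:lim2}
\end{align}
Let us check \eqref{eq:lim1}; the same steps give \eqref{eq:lim2}. For fixed $k$, all the $\m_n^k$ are
concentrated on one ball. The integrand is continuous, and on bounded sets it is bounded uniformly in
$l$. So the limit in $n$ follows from \eqref{eq:ext}, and the limit in $l$ from bounded convergence. What
remains is $\int\Phi(x,\rho\wedge k)(\rho\wedge k)f_\infty^k\de\m_\infty$. Its limit in $k$ is given by
dominated convergence, with majorant $C(1+\dis^2(\cdot,p_\infty)+\rho^r)\rho$.

Choose a sequence $r_i\in J$ such that every $r\in J$ is at most some $r_i$. Let $\mathcal F$ consist of
the functions $1$, $\dis^2(x,p_\infty)$ and $s^{r_i}$, together with a countable family testing weak
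convergence on $Z\times[0,\infty)$ as in (F1). By a diagonal choice there are $k_j\to\infty$, $l_j$, and
an increasing sequence $n_j$, such that the integrals in \eqref{eq:lim1} and \eqref{eq:lim2} tend to the
respective right-hand sides along $(k_j,l_j,n_j)$, for all $\Phi\in\mathcal F$ and all $h\ge\bar k$. In
particular $c_j:=\int g_{k_j,l_j}\de\m_{n_j}^{k_j}\to1$. For $n=n_j$ with $j$ large, define
\[
u_n:=g_{k_j,l_j}/c_j,\qquad\mu_n:=u_n\m_n^{k_j}.
\]
This is a probability measure with bounded support and density $\rho_n=u_nf_n^{k_j}\le u_n$. Since
$c_j\to1$, dividing by $c_j$ changes neither weak limits nor limits of moments. Hence
$(\id,u_n)_\sharp\mu_n\wto(\id,\rho)_\sharp\mu$, and the integrals of $1+\dis^2(x,p_\infty)+s^{r_i}$
converge for each $i$. Now \eqref{eq:graph} follows from \eqref{eq:dom}.

Finally, as soon as $k_j>h$, \eqref{eq:cuts} gives
\[
\mu_n(\Reg_n^h)\ge\int f_n^h\de\mu_n=\frac1{c_j}\int g_{k_j,l_j}\de\m_n^h
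\ \xrightarrow{\ j\to\infty\ }\ \int f_\infty^h\de\mu .
\]
The limit tends to $1$ as $h\to\infty$, because $\mu(\Sin_\infty)=0$. Thus $(\mu_n)$ is confined.
\end{proof}

The second lemma provides compactness and semicontinuity.

\begin{lemma}\label{le:holder}
Let $N'<0$, and let $\nu_n\in\PX(\X_n)$ be a confined sequence with
$\limsup_nS_{N',\m_n}(\nu_n)\le L<\infty$. Then $(\nu_n)$ is tight in $Z$, and each of its weak limit
points $\nu$ satisfies $\nu\ll\m_\infty$ and $S_{N',\m_\infty}(\nu)\le L$.
\end{lemma}

\begin{proof}
The exponents $q:=1-1/N'$ and $q':=1-N'$ are conjugate, and $\m_n|_{\Reg_n^h}\le\m_n^{h+2}$ by
\eqref{eq:cuts}. So for every Borel $\varphi\colon Z\to[0,1]$, every $h\ge\bar k$ and all large $n$,
H\"older's inequality on $\Reg_n^h$ gives
\begin{equation}\label{eq:holder}
\int\varphi\de\nu_n\le S_{N',\m_n}(\nu_n)^{1/q}\,\|\varphi\|_{L^{q'}(\m_n^{h+2})}
+\nu_n(\X_n\setminus\Reg_n^h).
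\end{equation}
Put $\delta_h:=\limsup_n\nu_n(\X_n\setminus\Reg_n^h)$, so that $\delta_h\to0$.

Given $\eps>0$, fix $h$ with $\delta_h<\eps$. The sequence $(\m_n^{h+2})_n$ converges weakly, so it is
tight. Taking $\varphi=\mathbf 1_{Z\setminus E}$ with $E$ a large enough compact set, we get
$\nu_n(Z\setminus E)<2\eps$ for all but finitely many $n$. Enlarging $E$ takes care of the remaining
ones. Hence $(\nu_n)$ is tight.

Let $\nu_n\wto\nu$ along a subsequence. For continuous $\varphi\colon Z\to[0,1]$, \eqref{eq:holder} and
\eqref{eq:ext} give
\[
\int\varphi\de\nu\le L^{1/q}\,\|\varphi\|_{L^{q'}(\m_\infty^{h+2})}+\delta_h .
\]
The measure $\nu+\m_\infty^{h+2}$ is finite, so by (F2) this inequality extends to all Borel
$\varphi\colon Z\to[0,1]$. Using $\m_\infty^{h+2}\le\m_\infty$, letting $h\to\infty$ and rescaling
$\varphi$, we obtain
\[
\int\varphi\de\nu\le L^{1/q}\,\|\varphi\|_{L^{q'}(\m_\infty)}
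\qquad\text{for all bounded Borel $\varphi\ge0$ in $L^{q'}(\m_\infty)$.}
\]
Indicators of null sets show that $\nu=\varrho\m_\infty$ for some density $\varrho$. The choice
$\varphi=(\varrho\wedge j)^{q-1}$ then shows that
$A_j:=\int(\varrho\wedge j)^q\de\m_\infty\le j^{q-1}$ satisfies $A_j\le L^{1/q}A_j^{1/q'}$, that is,
$A_j\le L$. Let $j\to\infty$.
\end{proof}

\subsection{Proof of the $\CD$-condition}

We now prove Theorem \ref{th:ext}. Fix $\mu_i=\rho_i\m_\infty\in\PX_2(\X_\infty)$, $i=0,1$, and let $I$
be the set of those $N'\in[N,0)$ for which both $S_{N',\m_\infty}(\mu_i)$ are finite. In Steps 1--3 we
assume that $I\ne\emptyset$. Then $N\in I$, since $s^{-1/N}\le1+s^{-1/N'}$ for $N'\in[N,0)$.

\step{STEP 1: Approximation of the marginals}
Apply Lemma \ref{le:approx} to $\mu_0$, and then to $\mu_1$ along the resulting subsequence. We obtain
confined sequences $\mu_{i,n}$ whose densities are bounded by functions $u_{i,n}\in C_b(Z)$. By
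\eqref{eq:graph} and (F3), $\mu_{i,n}\to\mu_i$ in $W_2$ and
\[
M:=\sup_{i,n}S_{N,\m_n}(\mu_{i,n})\le\sup_{i,n}\int u_{i,n}^{-1/N}\de\mu_{i,n}<\infty .
\]
All the entropies of $\mu_{i,n}$ are finite, since its density is bounded. By (i) there are an optimal
plan $\pi_n$ and a geodesic $(\mu_{t,n})_{t\in[0,1]}$ between $\mu_{0,n}$ and $\mu_{1,n}$ such that
\begin{equation}\label{eq:CDn}
S_{N',\m_n}(\mu_{t,n})\le T_{K,N'}^{(t)}(\pi_n|\m_n)\qquad\text{for all }t\in[0,1],\ N'\in[N,0).
\end{equation}

\step{STEP 2: The limit plan}
Let $\hat\pi_n$ be the image of $\pi_n$ under the map
\[
(x,y)\mapsto\big((x,u_{0,n}(x)),\,(y,u_{1,n}(y))\big)\in\big(Z\times[0,\infty)\big)^2 .
\]
By \eqref{eq:graph}, the two marginals of $\hat\pi_n$ converge weakly to $(\id,\rho_0)_\sharp\mu_0$ and
$(\id,\rho_1)_\sharp\mu_1$. So along a subsequence $\hat\pi_n\wto\hat\pi$, where $\hat\pi$ has these
marginals. In particular
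\begin{equation}\label{eq:ongraph}
s_0=\rho_0(x)\quad\text{and}\quad s_1=\rho_1(y)\qquad\text{for $\hat\pi$-almost every }((x,s_0),(y,s_1)).
\end{equation}
The projection $\pi$ of $\hat\pi$ to the variables $(x,y)$ is a coupling of $\mu_0$ and $\mu_1$. It is
optimal, because
\[
\int\dis^2\de\pi\le\liminf_n\int\dis^2\de\pi_n=\lim_nW_2^2(\mu_{0,n},\mu_{1,n})=W_2^2(\mu_0,\mu_1).
\]

Fix $t\in[0,1]$ and $N'\in I$, and put $r:=-1/N'$. With $D$ as in (iii) if $K<0$ and $D=\infty$
otherwise, consider
\[
\Psi:=\tau_{K,N'}^{(1-t)}\big(\dis(x,y)\wedge D\big)\,s_0^r+\tau_{K,N'}^{(t)}\big(\dis(x,y)\wedge D\big)\,s_1^r .
\]
By \eqref{eq:tau}, $\Psi$ is continuous and bounded by a multiple of $w:=s_0^r+s_1^r$. The integral of
$w$ depends only on the two marginals, so $\int w\de\hat\pi_n\to\int w\de\hat\pi<\infty$ by
\eqref{eq:graph}. Since $u_{i,n}$ bounds the density of $\mu_{i,n}$, we conclude from \eqref{eq:CDn},
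\eqref{eq:dom} and \eqref{eq:ongraph} that
\begin{equation}\label{eq:limsup}
\limsup_nS_{N',\m_n}(\mu_{t,n})\le\lim_n\int\Psi\de\hat\pi_n=\int\Psi\de\hat\pi
=T_{K,N'}^{(t)}(\pi|\m_\infty)<\infty .
\end{equation}
Neither $\pi$ nor the subsequence depends on $t$ or $N'$.

\step{STEP 3: The limit geodesic}
Let $\eps\in(0,\frac12)$. The endpoints are confined, so there is $k$ such that
$\mu_{0,n}(\X_n\setminus\Reg_n^k)+\mu_{1,n}(\X_n\setminus\Reg_n^k)\le\eps$ for all large $n$. By (ii) and
Lemma \ref{le:restr},
\[
\limsup_n\mu_{t,n}(\X_n\setminus\Reg_n^h)\le\eps+\omega\big(k+1,h,2^{1-1/N}M\big).
\]
Letting $h\to\infty$ and then $\eps\to0$, we see that $(\mu_{t,n})_n$ is confined for each $t$. By
\eqref{eq:limsup} with $N'=N$ and Lemma \ref{le:holder}, it is also tight.

The curves $t\mapsto\mu_{t,n}$ are uniformly Lipschitz for $W_2$, and hence for the distance
$W_{\mathsf c}\le W_2$ given by $\mathsf c(\theta)=\theta\wedge1$, which metrizes weak convergence. By
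the Arzel\`a--Ascoli theorem, along a further subsequence $\mu_{t,n}\wto\mu_t$ for every $t\in[0,1]$.
The limit curve joins $\mu_0$ to $\mu_1$, and by (F3)
\[
W_2(\mu_s,\mu_t)\le\liminf_nW_2(\mu_{s,n},\mu_{t,n})=|t-s|\,W_2(\mu_0,\mu_1),
\]
so it is a geodesic in $\PX_2(Z)$. Finally, Lemma \ref{le:holder} and \eqref{eq:limsup} show that
$\mu_t\ll\m_\infty$, so that $\mu_t\in\PX_2(\X_\infty)$, and that
\[
S_{N',\m_\infty}(\mu_t)\le T_{K,N'}^{(t)}(\pi|\m_\infty)\qquad\text{for all }t\in[0,1],\ N'\in I .
\]
This is \eqref{eq:CD}.

\step{STEP 4: Marginals of infinite entropy}
If $I=\emptyset$, Definition \ref{def:CD} asks only for a geodesic from $\mu_0$ to $\mu_1$. Take any
optimal plan $\pi$ and write $\pi=\sum_l\lambda_l\pi^l$, where the $\pi^l$ are its normalized
restrictions to those sets $\{l-1\le\max(\rho_0(x),\rho_1(y))<l\}$ that have positive measure
$\lambda_l$. The marginals of $\pi^l$ lie in $\PX_2(\X_\infty)$ and have bounded densities, so Steps 1--3
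join them by a geodesic $(\mu_t^l)$. Then $\mu_t:=\sum_l\lambda_l\mu_t^l$ joins $\mu_0$ to $\mu_1$, and
\[
W_2^2(\mu_s,\mu_t)\le\sum_l\lambda_lW_2^2(\mu_s^l,\mu_t^l)
\le|t-s|^2\sum_l\lambda_l\int\dis^2\de\pi^l=|t-s|^2\,W_2^2(\mu_0,\mu_1).
\]
Thus $(\mu_t)$ is a geodesic. This completes the proof of Theorems \ref{th:ext} and \ref{th:stab}.
\hfill$\square$

\end{document}
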